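\documentclass[leqno]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Zeros of Dirichlet series with almost periodic\\ or automatic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a$ be a non-zero bounded sequence and $F_a(s)=\sum_{n\ge1}a(n)/n^s$. We prove that
either every vertical strip lying close enough to the right of the line $\R s=1$
contains $\asymp T$ zeros of $F_a$ up to height $T$, or $a$ satisfies a weak form of
multiplicativity at almost all primes. For almost periodic sequences, and for automatic
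sequences whose support is not sparse, the second alternative forces $a$ to transform
by a Dirichlet character. As a consequence, the Lerch zeta function
$L(\lambda,\alpha,s)$ with $\alpha$ rational and $\lambda$ arbitrary has infinitely many
zeros in $\R s>1$, except in the four cases where $\lambda,\alpha\in\{1/2,1\}$.
\end{abstract}

\section{Introduction}

Davenport and Heilbronn \cite{DH} discovered that the Hurwitz zeta function can vanish
where its series converges absolutely. Writing $e(x)=e^{2\pi i x}$, one is led to the
following

\begin{problem}
For which $0<\lambda,\alpha\le1$ does the Lerch zeta function
\begin{equation*}
L(\lambda,\alpha,s)=\sum_{n\ge0}\frac{e(\lambda n)}{(n+\alpha)^s}
\end{equation*}
vanish in $\R s>1$? More generally, how much multiplicative structure must a Dirichlet
series have if it does not vanish there?
\end{problem}

The classical methods need either many independent frequencies $\log(n+\alpha)$, or an
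expression for the series in terms of finitely many Euler products. Neither is available
when $\alpha$ is rational and $\lambda$ is irrational, and to our knowledge this case has
remained open. We settle the first question for all rational $\alpha$. We also give an
answer to the second one for almost periodic and for automatic coefficients.

Throughout, $a=(a(n))_{n\ge1}$ is a bounded complex sequence, not identically zero, and
$F_a(s)=\sum_{n\ge1}a(n)/n^s$. The letters $p$ and $\ell$ denote primes, and $*$ is
Dirichlet convolution. A set of primes is \emph{thin} if the sum of its reciprocals
converges. Let $N_a(\sigma_1,\sigma_2,T)$ count the zeros of $F_a$ with
$\sigma_1<\R s<\sigma_2$ and $|\I s|\le T$ according to multiplicity, and let
$N'_a(\sigma_1,\sigma_2,T)$ count the distinct ones. We say that $F_a$ has the
\emph{Davenport--Heilbronn property}, or property (DH), if there is an $\eta>0$ such
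that
\begin{equation*}
N_a(\sigma_1,\sigma_2,T)\asymp N'_a(\sigma_1,\sigma_2,T)\asymp T\qquad(T\to\infty)
\end{equation*}
whenever $1<\sigma_1<\sigma_2\le1+\eta$. The implied constants may depend on $a$,
$\sigma_1$ and $\sigma_2$.

An integer is $y$-smooth if it has no prime factor greater than $y$. For such an integer
$k=\prod p^{v_p}$ and for $z=(z_p)_{p\le y}$, we put $z^k=\prod z_p^{v_p}$. Let $\B$ be
the set of arithmetic functions $g$ such that, for every $y\ge2$, the power series
\begin{equation}\label{lift}
\sum_{k\ y\text{-smooth}}\frac{g(k)}{k}\,z^k
\end{equation}
converges in the open unit polydisc to a function of modulus at most $1$. In the
language of Bohr \cite{Bohr}, this is the unit ball of the space of Dirichlet series
bounded in $\R s>1$.

Our first result applies to every bounded sequence.

\begin{theorem}\label{thm1}
Suppose that $F_a$ does not have property \textup{(DH)}. Let $K\ge1$ and
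$\varepsilon>0$. Then, for every prime $p$ outside a thin set, there is a $g\in\B$ such
that
\begin{equation*}
|a(kp)-(a*g)(k)|\le\varepsilon\qquad(1\le k\le K).
\end{equation*}
\end{theorem}

If $a$ is multiplicative and $p>K$, one can take $g(1)=a(p)$ and $g(k)=0$ for $k>1$. In
the next two theorems, $g$ turns out to be of this simple shape.

A sequence is \emph{almost periodic} if it is a uniform limit of trigonometric
polynomials $\sum_j c_j e(\mu_j n)$ with real frequencies $\mu_j$.

\begin{theorem}\label{thm2}
Let $a$ be almost periodic, and suppose that $F_a$ does not have property \textup{(DH)}.
Then $a$ is a uniform limit of periodic sequences, and there is a Dirichlet character
$\chi$ such that
\begin{equation*}
\lim_{p\to\infty}\ \sup_{k\ge1}|a(kp)-\chi(p)a(k)|=0 .
\end{equation*}
\end{theorem}

A sequence is \emph{automatic} if, for some $q\ge2$, a finite automaton computes $a(n)$
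from the digits of $n$ in base $q$. We refer to \cite{AS} for these sequences, and to
\cite{AMP} for their Dirichlet series.

\begin{theorem}\label{thm3}
Let $a$ be automatic. Then $F_a$ has property \textup{(DH)}, except possibly in the
following two cases.
\begin{enumerate}
\item[(i)] There is a Dirichlet character $\chi$ to some modulus $M$ such that
$a(kn)=a(k)\chi(n)$ for all $k\ge1$ and all $n$ coprime to $M$. Thus
\begin{equation*}
F_a(s)=L(s,\chi)\sum_{k\mid M^\infty}\frac{a(k)}{k^s}.
\end{equation*}
\item[(ii)] For some $\delta>0$, there are only $O(x^{1-\delta})$ integers $n\le x$ with
$a(n)\ne0$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm2} and \ref{thm3} together give the result on the Lerch zeta function.

\begin{theorem}\label{thm4}
Let $0<\lambda,\alpha\le1$ with $\alpha$ rational. If $\lambda$ and $\alpha$ both lie in
$\{1/2,1\}$, then $L(\lambda,\alpha,s)$ has no zeros in $\R s>1$. In every other case
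there is an $\eta>0$ such that, for $1<\sigma_1<\sigma_2\le1+\eta$ and large $T$, it has
$\asymp T$ zeros with $\sigma_1<\R s<\sigma_2$ and $|\I s|\le T$, counted with or without
multiplicity.
\end{theorem}

\begin{remark}
No Diophantine condition is imposed on $\lambda$. Theorem \ref{thm3} shows that an
automatic Dirichlet series with abscissa of absolute convergence $1$ can be zero-free in
$\R s>1$ only if it has the Euler factors of a Dirichlet $L$-function at all but finitely
many primes. For example, the series with the Thue--Morse coefficients $\pm1$ has
property (DH), because this sequence is not constant on any arithmetic progression
\cite{Gel}. Our method gives no value for $\eta$, and it says nothing about zeros in
$\R s\le1$.
\end{remark}

For periodic $a$, Saias and Weingartner \cite{SW} proved that property (DH) holds unless
$F_a$ is a Dirichlet polynomial times a Dirichlet $L$-function. Their theorem also covers
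strips in $1/2<\R s\le 1$. It was extended to combinations of automorphic $L$-functions
by Booker and Thorne \cite{BT}, and to combinations of more general Euler products by
Righetti \cite{Rig}. These authors use the divergence of $\sum1/p$ to prescribe the values
of finitely many Euler products at a point $\sigma$ near $1$.

Theorem \ref{thm1} rests on the same divergence, and we pass from twisted series to zeros
of $F_a$ as in \cite{SW} (see Lemma \ref{lem1}). Since we have no Euler products whose
values could be prescribed, we let the large primes act together as one complex variable
$w$. As $\sigma\to1$ this produces an entire function of $w$ of exponential type. If it
has no zeros it is an exponential, and its exponent supplies the function $g$.

To apply Theorem \ref{thm1} one has to know how $a(kp)$ behaves as $p$ varies. For Theorem
\ref{thm2} this is given by Vinogradov's theorem \cite{Vin}. For Theorem \ref{thm3} we use
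a theorem of Adamczewski, Drmota, and M\"ullner \cite{ADM}, which builds on \cite{Mul}. We
also need the classification of completely multiplicative automatic sequences by Klurman
and Kurlberg \cite{KK} (see also Konieczny \cite{Kon}).

In Theorem \ref{thm4}, the existence of zeros for $\lambda=1$ is due to Davenport and
Heilbronn \cite{DH}, and the case of rational $\lambda$ can be deduced from \cite{SW}. The
new case is that of irrational $\lambda$. Irrational $\alpha$ calls for a different
method, which goes back to \cite{DH} for transcendental $\alpha$ and to Cassels
\cite{Cas} for algebraic $\alpha$; see \cite{LG}, \cite{CG}, and \cite{Zag} for
extensions.

\section{Preparation for Theorem 1}

From now on we assume, as we may, that $|a(n)|\le1$ for all $n$. We let $k_0$ be the least
integer with $a(k_0)\ne0$. For a completely multiplicative function $X$ with
$|X(p)|\le1$ for all $p$, we put
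\begin{equation*}
F_X(s)=\sum_{n\ge1}\frac{a(n)X(n)}{n^s}\qquad(\R s>1).
\end{equation*}
For fixed $s$, this is a continuous function of $(X(p))_p$ in the product topology. We
call $X$ \emph{unimodular} if $|X(p)|=1$ for all $p$.

The first lemma is the classical almost periodicity argument, in the form used in the
proof of Theorem 2 of \cite{SW}.

\begin{lemma}\label{lem1}
If $F_a$ does not have property \textup{(DH)}, then there are real numbers $\sigma>1$,
arbitrarily close to $1$, such that $F_X(\sigma)\ne0$ for every unimodular $X$.
\end{lemma}

\begin{proof}
Suppose on the contrary that, for some $\eta>0$, every $\sigma\in(1,1+\eta)$ is a zero of
some $F_X$ with $X$ unimodular. Let $1<\sigma_1<\sigma_2\le1+\eta$, and take such an $X$
for $\sigma=(\sigma_1+\sigma_2)/2$. As $F_X$ is not identically zero, there are
$0<r<(\sigma_2-\sigma_1)/2$ and $\gamma>0$ with $|F_X(s)|\ge\gamma$ on the circle
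$|s-\sigma|=r$. By absolute convergence, we have $|F_a(s+it)-F_X(s)|<\gamma$ on this circle
as soon as $p^{-it}$ is close enough to $X(p)$ for all $p$ in a suitable finite set. By the
Kronecker--Weyl theorem, these $t$ form a set of positive density. For each of them,
Rouch\'e's theorem gives a zero of $F_a$ in the disc $|s-\sigma-it|<r$. A given zero arises
only from $t$ in an interval of length $2r$, so $N'_a(\sigma_1,\sigma_2,T)\gg T$.

On the other hand, $F_a$ is bounded in $\R s\ge(1+\sigma_1)/2$, and $|F_a(c+it)|\gg1$ for
a large fixed $c$. Jensen's formula, applied to discs with centre $c+it$, shows that
$N_a(\sigma_1,\sigma_2,T)\ll T$. Hence $F_a$ has property (DH).
\end{proof}

The second lemma lets the values at large primes move inside the unit disc. The zero count
used in its proof is the order of a component of the complement of an amoeba, in the sense
of Forsberg, Passare, and Tsikh \cite{FPT}. We put
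\begin{equation*}
p_0=1+\frac{2k_0^2}{|a(k_0)|}.
\end{equation*}
What matters is that $p_0$ does not depend on $\sigma$.

\begin{lemma}\label{lem2}
Let $1<\sigma\le2$, and suppose that $F_X(\sigma)\ne0$ for every unimodular $X$. Let
$\mathcal S$ be a finite set of primes greater than $p_0$. Then $F_X(\sigma)\ne0$ whenever
$|X(p)|\le1$ for $p\in\mathcal S$ and $|X(p)|=1$ for $p\notin\mathcal S$.
\end{lemma}

\begin{proof}
We use induction on $\mathcal S$, the empty set being the hypothesis. Suppose that the
assertion holds for $\mathcal S$, and let $p>p_0$ be a prime outside $\mathcal S$. Let
$\Omega$ be the set of all families $Y=(X(\ell))_{\ell\ne p}$ with $|X(\ell)|\le1$ for
$\ell\in\mathcal S$ and $|X(\ell)|=1$ for the other $\ell$. It is compact and connected.
With $u=X(p)$ we have
\begin{equation*}
F_X(\sigma)=f_Y(u):=\sum_{j\ge0}\frac{u^j}{p^{j\sigma}}A_j(Y),
\qquad
A_j(Y)=\sum_{p\nmid n}\frac{a(p^jn)X(n)}{n^\sigma}.
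\end{equation*}
By the induction hypothesis, $f_Y$ has no zeros on $|u|=1$. By Rouch\'e's theorem, the
number of its zeros in $|u|<1$ is locally constant in $Y$, hence constant on $\Omega$. It
is therefore enough to find one $Y$ for which this number is $0$.

Consider the torus of unimodular $Y$, with its Haar probability measure. Since $p>k_0$,
Parseval's identity gives $\|A_0\|_2\ge|a(k_0)|k_0^{-2}$, and it gives
$\|A_j\|_2\le\zeta(2)^{1/2}<2$ for all $j$. Therefore
\begin{equation*}
\Big\|\sum_{j\ge1}p^{-j\sigma}|A_j|\Big\|_2\le\frac{2}{p-1}<\|A_0\|_2 .
\end{equation*}
So there is a unimodular $Y$ with $|A_0(Y)|>\sum_{j\ge1}p^{-j\sigma}|A_j(Y)|$. For this
$Y$, the function $f_Y$ has no zeros in $|u|\le1$.
\end{proof}

\section{Proof of Theorem 1}

Suppose that the primes for which no suitable $g$ exists form a set that is not thin. Fix
$y\ge\max(p_0,K)$. Covering the unit disc by finitely many small squares, we find a subset
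$\PP$ of these primes, still not thin and with all elements greater than $y$, such that
\begin{equation}\label{cell}
|a(kp)-a(kp')|\le\varepsilon\qquad(k\le K,\ \ p,p'\in\PP).
\end{equation}
Let $(\sigma^{(\nu)})_{\nu\ge1}$ be a sequence in $(1,2]$, tending to $1$, of numbers
provided by Lemma \ref{lem1}. Since $\PP$ is not thin,
\begin{equation*}
S_\nu:=\sum_{p\in\PP}p^{-\sigma^{(\nu)}}\longrightarrow\infty .
\end{equation*}
For $z=(z_p)_{p\le y}$ with $|z_p|<3/2$, and for $|w|<S_\nu$, we define
\begin{equation*}
\Phi_\nu(z,w)=\sum_{k}\sum_{m}\frac{a(km)}{(km)^{\sigma^{(\nu)}}}\,z^k
\Big(\frac{w}{S_\nu}\Big)^{\Omega(m)} .
\end{equation*}
Here $k$ runs over the $y$-smooth integers, $m$ runs over the integers with all prime
factors in $\PP$, and $\Omega(m)$ is the number of prime factors of $m$ with multiplicity.
We have
\begin{equation*}
|\Phi_\nu(z,w)|\le\prod_{p\le y}\Big(1-\frac{3}{2p}\Big)^{-1}
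\prod_{p\in\PP}\Big(1-\frac{|w|}{S_\nu\,p^{\sigma^{(\nu)}}}\Big)^{-1},
\end{equation*}
and the last product is $\exp(|w|+O(|w|^2/S_\nu^2))$. By Montel's theorem we may assume
that $\Phi_\nu$ converges locally uniformly to a function $\Phi$. This function is
holomorphic for $|z_p|<3/2$ and $w\in\mathbb C$, and it satisfies
\begin{equation}\label{type}
|\Phi(z,w)|\ll_y e^{|w|}.
\end{equation}

Write $\Phi(z,w)=\sum_{j\ge0}D_j(z)w^j/j!$. The Taylor coefficients of $\Phi_\nu$ converge
to those of $\Phi$, so
\begin{equation}\label{D01}
D_0(z)=\sum_k\frac{a(k)}{k}z^k,\qquad D_1(z)=\sum_k\frac{b(k)}{k}z^k,
\end{equation}
where $k$ is again $y$-smooth and
\begin{equation}\label{bdef}
b(k)=\lim_{\nu\to\infty}\frac1{S_\nu}\sum_{p\in\PP}\frac{a(kp)}{p^{\sigma^{(\nu)}}}.
\end{equation}
Since $y>k_0$, the function $D_0$ is not identically zero.

Let $z$ be a point of the unit torus with $D_0(z)\ne0$. We claim that $\Phi(z,\cdot)$ has
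no zeros. Indeed, $\Phi_\nu(z,w)=F_X(\sigma^{(\nu)})$, where
\begin{equation*}
X(p)=\begin{cases} z_p&\text{if }p\le y,\\ w/S_\nu&\text{if }p\in\PP,\\
0&\text{otherwise.}\end{cases}
\end{equation*}
If we replace $X(p)$ by $1$ for all $p>y'$, where $y'>y$, we obtain a holomorphic function
of $w$ which, by Lemma \ref{lem2}, has no zeros in $|w|<S_\nu$. As $y'\to\infty$, these
functions converge uniformly to $\Phi_\nu(z,\cdot)$. For large $\nu$ we have
$\Phi_\nu(z,0)\ne0$, so $\Phi_\nu(z,\cdot)$ has no zeros by Hurwitz's theorem. A second
application of Hurwitz's theorem proves the claim.

A zero-free entire function satisfying \eqref{type} is the exponential of a polynomial of
degree at most one. Thus, at the points $z$ just considered,
\begin{equation}\label{power}
D_0^{\,j-1}D_j=D_1^{\,j}\qquad(j\ge1).
\end{equation}
These points are dense in the torus. By continuity and the maximum principle,
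\eqref{power} holds in the whole unit polydisc. At every point of the polydisc where
$D_0(z)\ne0$, we therefore have
\begin{equation*}
\Phi(z,w)=D_0(z)e^{wG(z)},\qquad G:=D_1/D_0 .
\end{equation*}
Comparison with \eqref{type} gives $|G(z)|\le1$. By Riemann's extension theorem, $G$
extends holomorphically to the open unit polydisc, with the same bound.

Write $G(z)=\sum_k g(k)z^k/k$, and put $g(k)=0$ if $k$ is not $y$-smooth. Then $g\in\B$.
From $D_1=D_0G$ and \eqref{D01} we get $b(k)=(a*g)(k)$ for all $y$-smooth $k$, in particular
for $k\le K$. By \eqref{cell} and \eqref{bdef}, every $p\in\PP$ satisfies
$|a(kp)-(a*g)(k)|\le\varepsilon$ for $k\le K$. This contradicts the choice of $\PP$.

\section{Preparation for Theorems 2 and 3}

\begin{lemma}\label{lem3}
The set $\B$ is convex, stable under multiplication by scalars of modulus at most $1$, and
compact for pointwise convergence. Moreover, every $g\in\B$ has the following properties.
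\begin{enumerate}
\item[(i)] We have $|g(1)|\le1$. If $|g(1)|=1$, then $g(k)=0$ for all $k>1$.
\item[(ii)] Let $k\ge1$, and for primes $\ell>k$ define $r_\ell$ by
\begin{equation*}
(a*g)(k\ell)=\sum_{d\mid k}g(d)\,a(k\ell/d)+r_\ell .
\end{equation*}
Then $\sum_{\ell>k}|r_\ell|/\ell\le k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions are clear, and compactness follows from Montel's theorem.
Parseval's identity gives $\sum_k|g(k)|^2/k^2\le1$, which implies (i).

Part (ii) is a variant of an inequality of Bohr \cite{Bohr}. Let $d\mid k$ and $y>k$. Regard
\eqref{lift} as a power series in the variables $z_p$ with $p\le k$. By Cauchy's
inequality, the coefficient of $z^d$ is a function of the remaining variables of modulus
at most $1$. Its linear part is $\sum_{k<\ell\le y}g(d\ell)z_\ell/(d\ell)$. Put
$z_\ell=u\theta_\ell$, where $|\theta_\ell|=1$ and $g(d\ell)\theta_\ell\ge0$. Cauchy's
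inequality in $u$ gives
\begin{equation*}
\sum_{k<\ell\le y}\frac{|g(d\ell)|}{\ell}\le d .
\end{equation*}
Since $r_\ell=\sum_{d\mid k}g(d\ell)a(k/d)$ and $\sum_{d\mid k}d\le k^2$, the result
follows.
\end{proof}

We next recall some standard facts on sequences that are automatic in a fixed base $q$
(see \cite{AS} and \cite{Cob}). They take finitely many values. The class contains the
periodic sequences, and it is stable under $f(n)\mapsto f(kn)$ and under pointwise
operations on finitely many sequences. Each member has a logarithmic mean value. Finally,
an automatic set is either \emph{sparse}, meaning that it has $O(x^{1-\delta})$ elements up
to $x$ for some $\delta>0$, or it has positive lower density. (If every reachable state
leads to a state from which no word is accepted, then the elements of the set avoid a fixed
block of digits. Otherwise, every word with a suitable prefix can be completed to an
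accepted word by boundedly many digits.)

We shall also use two deeper results.
\begin{itemize}
\item[(A)] (Adamczewski, Drmota, and M\"ullner \cite{ADM}.) Let $E$ be an automatic set,
and let $p_i$ be the $i$-th prime. There is an integer $m\ge1$ such that the logarithmic
density of $\{i:p_i\in E\}$ exists and equals the logarithmic density of $E$ among the
integers coprime to $m$.
\item[(B)] (Klurman and Kurlberg \cite{KK}.) A completely multiplicative automatic sequence
either vanishes at all large primes, or agrees with a Dirichlet character on all integers
coprime to some $Q\ge1$.
\end{itemize}

We need (A) for infinitely many sets attached to $a$, and the modulus $m$ may vary with the
set. The next lemma provides a single modulus for all of them.

\begin{lemma}\label{lem4}
Let $a$ be automatic. There is an integer $M\ge1$ such that, for every $K\ge1$ and every
$\Pi\subset\mathbb C^K$, the set
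\begin{equation*}
E=\big\{n\ge1:\ (n,M)=1,\ \ (a(kn))_{1\le k\le K}\in\Pi\big\}
\end{equation*}
is either sparse or contains a set of primes that is not thin.
\end{lemma}

\begin{proof}
For a word $x$ in the digits $0,\dots,q-1$, let $[x]$ be the integer it represents. We
choose an automaton for $a$ that gives the correct output also in the presence of leading
zeros. Let $\tau(x)$ be the map that $x$ induces on the set of states, so that $a([x])$
depends only on $\tau(x)$. These maps form a finite monoid. Hence there is an $R\ge1$ with
\begin{equation}\label{idem}
\tau(x^{Rj})=\tau(x^R)\qquad\text{for all words $x$ and all $j\ge1$},
\end{equation}
where powers of words denote repetition. We take $M=qR$.

The set $E$ is automatic. Suppose that it has positive lower density, and let $m$ be given
by (A). It is enough to show that the elements of $E$ coprime to $m$ have positive lower
density. For then $\{i:p_i\in E\}$ has positive logarithmic density, and partial summation
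with $p_i\ll i\log 2i$ shows that $\sum_{p\in E}1/p$ diverges.

Let $m'$ be the product of the primes that divide $mR$ but not $q$. Choose $L\ge1$ with
$q^L>K$ and $q^L\equiv1\pmod{m'}$. For $k\le K$, let $v_k$ be the word of length $L$ with
$[v_k]=k$. The words
\begin{equation*}
u_j=v_1^{R(j+1)}\,0^{LR(m'-j)}\,0^L\qquad(0\le j<m')
\end{equation*}
all have the same length. The density of the integers of the form $n=[x\,u_0\,y]$, with $y$
a non-empty word of length at most $Y$, tends to $1$ as $Y\to\infty$. We fix $Y$ so large
that the elements of $E$ of this form have positive lower density.

Take such an element $n$, and put $n_j=[x\,u_j\,y]$. Let $k\le K$. Let $x_k$ be a word with
$[x_k]=k[x]$, and let $y_k$ be the word of length $|y|+L$ with $[y_k]=k[y]$. Then
\begin{equation*}
kn_j=\big[x_k\ v_k^{R(j+1)}\ 0^{LR(m'-j)}\ y_k\big].
\end{equation*}
By \eqref{idem}, it follows that $a(kn_j)=a(kn)$. Moreover,
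\begin{equation*}
n_j\equiv n\pmod q,\qquad n_j\equiv n+jRq^{|y|}\pmod{m'} .
\end{equation*}
Thus every $n_j$ is coprime to $M$ and lies in $E$. By the Chinese remainder theorem, we can
choose $j$ so that $n_j$ is also coprime to the primes dividing $m$ but not $M$. Then
$(n_j,m)=1$. As $n_j-n$ is bounded independently of $n$, the integers obtained in this way
have positive lower density.
\end{proof}

\section{Proof of Theorem 2}

We first show that $a$ has no irrational frequency. Suppose that, for some irrational
$\lambda$,
\begin{equation*}
\Big|\lim_{N\to\infty}\frac1N\sum_{n\le N}a(n)e(-\lambda n)\Big|=3\delta>0 .
\end{equation*}
Choose a trigonometric polynomial $t$ with $\sup_n|a(n)-t(n)|\le\delta$. The terms of $t$
with frequency in $\lambda+\mathbb Q$ add up to $e(\lambda n)\psi(n)$, where $\psi$ is
periodic, with period $Q$ say. The mean value of $\psi$ has modulus at least $2\delta$, so
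there is a $k_1\ge1$ with $|\psi(k_1)|\ge2\delta$.

For a bounded function $f$ on the primes, we write
\begin{equation*}
\langle f(p)\rangle=\lim_{x\to\infty}\frac{\varphi(Q)}{\log\log x}
\sum_{\substack{p\le x\\ p\equiv1\,(Q)}}\frac{f(p)}{p}
\end{equation*}
when the limit exists. Thin sets do not affect this mean. The mean
$\langle e(\mu p)\rangle$ exists for rational $\mu$, by the theorem of Mertens for
arithmetic progressions. For irrational $\mu$ it is zero, by Vinogradov's theorem
\cite{Vin} that $\sum_{p\le x}e(\theta p)=o(\pi(x))$ for every irrational $\theta$, applied
to $\theta=\mu+j/Q$.

Put $c(p)=e(-k_1\lambda(p-1))$. By uniform approximation, the mean
\begin{equation}\label{mean}
b(k):=\langle c(p)\,a(kp)\rangle
\end{equation}
exists for every $k$. If $a$ is replaced by $t$, its value at $k=k_1$ becomes
$e(\lambda k_1)\psi(k_1)$. Hence $|b(k_1)|\ge\delta$. If $a(n)$ is replaced by $e(\mu n)$,
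the mean vanishes unless $k\mu-k_1\lambda$ is rational, and this happens for at most one
$k$. Using uniform approximation again, we conclude that
\begin{equation}\label{bprop}
b\ne0\qquad\text{and}\qquad\lim_{k\to\infty}b(k)=0 .
\end{equation}

We now average the conclusion of Theorem \ref{thm1} against $c(p)$. By Lemma \ref{lem3}, for
each $K$ and $\varepsilon$ this gives a $g\in\B$ with $|b(k)-(a*g)(k)|\le\varepsilon$ for
$k\le K$. By compactness, $b=a*g$ for some $g\in\B$, and $g\ne0$ since $b\ne0$. For fixed
$k$, Lemma \ref{lem3}(ii) reads
\begin{equation*}
b(k\ell)=\sum_{d\mid k}g(d)\,a(k\ell/d)+r_\ell,\qquad\sum_{\ell>k}\frac{|r_\ell|}{\ell}<\infty .
\end{equation*}
Multiply by $c(\ell)$ and take the mean over $\ell$. By \eqref{mean} and \eqref{bprop}, we
obtain $0=(g*b)(k)$ for every $k$. This is impossible, because the ring of arithmetic
functions has no zero divisors.

All frequencies of $a$ are therefore rational. By Bochner--Fej\'er approximation, $a$ is a
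uniform limit of periodic sequences. It thus extends to a continuous function on the
profinite completion $\widehat{\mathbb Z}$.

Let $x\in\widehat{\mathbb Z}^\times$. By Dirichlet's theorem, the primes in any
neighbourhood of $x$ form a set that is not thin. Theorem \ref{thm1} and the compactness of
$\B$ give a $g_x\in\B$ with
\begin{equation}\label{unit}
a(kx)=(a*g_x)(k)\qquad(k\ge1).
\end{equation}
In particular, $a(kx)=0$ for $k<k_0$, and $g_x(1)=h(x):=a(k_0x)/a(k_0)$.

Let $x'$ be another unit. Apply Lemma \ref{lem3}(ii) with $g=g_x$ and $k=k_0$. Since
$\sum|r_\ell|/\ell$ converges, there is a sequence of primes $\ell\to x'$ along which
$r_\ell\to0$. In the limit, \eqref{unit} yields
\begin{equation*}
a(k_0x'x)=\sum_{d\mid k_0}g_x(d)\,a\big((k_0/d)x'\big)=h(x)\,a(k_0x').
\end{equation*}
So $h(xx')=h(x)h(x')$, and $h(1)=1$. Thus $h$ is a continuous character of
$\widehat{\mathbb Z}^\times$, and it comes from a Dirichlet character $\chi$. As $|h(x)|=1$,
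Lemma \ref{lem3}(i) and \eqref{unit} give $a(kx)=h(x)a(k)$ for all $k$.

Finally, let $x_p$ be the unit whose $p$-adic component is $1$ and whose other components
are equal to $p$. Then $x_p-p\to0$ in $\widehat{\mathbb Z}$, and $h(x_p)=\chi(p)$ for large
$p$. Uniform continuity gives $\sup_k|a(kp)-a(kx_p)|\to0$, which completes the proof.

\begin{remark}
The contradiction in the first part used only \eqref{mean} and \eqref{bprop}. Let
$a(n)=\phi(\lambda n)$, where $\lambda$ is irrational and $\phi$ is a Riemann integrable
function on $\mathbb R/\mathbb Z$ with $\widehat\phi(j)\ne0$ for some $j\ne0$. Take $Q=1$
and $c(p)=e(-j\lambda p)$. Then $b(k)=\widehat\phi(j/k)$ if $k\mid j$, and $b(k)=0$
otherwise. So $F_a$ has property (DH). This applies to Hecke's series
$\sum\{\lambda n\}/n^s$, and to $\sum\lfloor\theta n\rfloor^{-s}$ for irrational $\theta>1$.
\end{remark}

\section{Proof of Theorem 3}

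Suppose that $F_a$ does not have property (DH), and let $M$ be given by Lemma \ref{lem4}.
In this section $n$ and $n'$ denote integers coprime to $M$, and ``almost all $n$'' means
all such $n$ outside a sparse set. We write $\E$ for the logarithmic mean over the integers
coprime to $M$, normalized by $\E\,1=1$. We put
\begin{equation*}
h(n)=\frac{a(k_0n)}{a(k_0)} .
\end{equation*}

Let $K\ge k_0$. We claim that for almost all $n$ there is a $g\in\B$, depending on $n$ and
$K$, such that
\begin{equation}\label{generic}
a(kn)=(a*g)(k)\qquad(k\le K).
\end{equation}
Indeed, the vectors $((a*g)(k))_{k\le K}$ with $g\in\B$ form a compact set, and the vector
$(a(kn))_{k\le K}$ takes only finitely many values. Applying Theorem \ref{thm1} with a small
enough $\varepsilon$, we see that the primes $n$ for which \eqref{generic} cannot be
satisfied form a thin set. The claim now follows from Lemma \ref{lem4}. Note that
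\eqref{generic} with $k=k_0$ gives $g(1)=h(n)$. In particular, $|h(n)|\le1$ for almost all
$n$.

Suppose first that, for each $k$, we have $a(kn)=0$ for almost all $n$. Every positive
integer can be written as $kn$ with $k\mid M^\infty$, and $\sum_{k\mid M^\infty}1/k$
converges. So the support of $a$ has density zero. Being automatic, it is sparse, and we are
in case (ii).

Otherwise, let $k_1$ be the least integer such that the set of $n$ with $a(k_1n)\ne0$ is not
sparse. Put
\begin{equation*}
f(n)=|a(k_1n)|,\qquad I=\E f(n)>0 .
\end{equation*}
Let $\mu$ be the least value that $f$ takes on a set that is not sparse. Then $\mu\le I$. By
Lemma \ref{lem4}, there is a set $\PP$ of primes $\ell>\max(k_1,M)$, which is not thin, such
that
\begin{equation}\label{ellset}
|a(k_1\ell)|=\mu\qquad\text{and}\qquad a(k\ell)=0\quad(k<k_1).
\end{equation}
Let $\PP'$ be a finite subset of $\PP$, and put $S=\sum_{\ell\in\PP'}1/\ell$. We estimate
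\begin{equation*}
V:=\sum_{\ell\in\PP'}\frac{\E f(\ell n)}{\ell}
\end{equation*}
from above and from below.

For the upper bound, we use \eqref{generic} with $K\ge k_1\max\PP'$. By Lemma
\ref{lem3}(ii) and \eqref{ellset}, almost all $n$ satisfy
\begin{equation*}
a(k_1\ell n)=h(n)\,a(k_1\ell)+r_\ell(n)\quad(\ell\in\PP'),
\qquad\sum_{\ell\in\PP'}\frac{|r_\ell(n)|}{\ell}\le k_1^2 .
\end{equation*}
Hence
\begin{equation}\label{upper}
V\le\mu S\,\E|h(n)|+k_1^2 .
\end{equation}

The lower bound is the dual form of the Tur\'an--Kubilius inequality. The functions
$\xi_\ell(n)=1_{\ell\mid n}-1/\ell$ are pairwise orthogonal with respect to $\E$, and
$\E\,\xi_\ell^2\le1/\ell$. Since $\E$ is a logarithmic mean,
\begin{equation*}
\E\big(f(n)\xi_\ell(n)\big)=\frac{\E f(\ell n)-I}{\ell}.
\end{equation*}
Bessel's inequality gives $\sum_{\ell\in\PP'}|\E f(\ell n)-I|^2/\ell\le1$. By the
Cauchy--Schwarz inequality,
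\begin{equation}\label{lower}
V\ge IS-\sqrt S .
\end{equation}

Letting $S\to\infty$ in \eqref{upper} and \eqref{lower}, we find that
$I\le\mu\,\E|h(n)|\le I\,\E|h(n)|$. Thus $\E|h(n)|\ge1$. As $|h|$ is automatic and at most
$1$ for almost all $n$, it follows that $|h(n)|=1$ for almost all $n$. By Lemma
\ref{lem3}(i) and \eqref{generic}, for each fixed $k$ we have
\begin{equation}\label{almost}
a(kn)=a(k)h(n)\quad\text{and}\quad|h(n)|=1\qquad\text{for almost all }n .
\end{equation}

It remains to remove the exceptional set. Let $k$ and $n$ be arbitrary, with $(n,M)=1$. For
almost all $n'$, both relations in \eqref{almost} hold for each of the pairs $(k_0n,n')$,
$(kn,n')$ and $(k,nn')$. Fix such an $n'$. The first pair gives $h(nn')=h(n)h(n')$, so that
$|h(n)|=1$. The other two give
\begin{equation*}
a(kn)h(n')=a(knn')=a(k)h(n)h(n').
\end{equation*}
Therefore $a(kn)=a(k)h(n)$ without exception. Taking for $k$ the multiples of $k_0$, we see
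that $h$, extended by zero to the integers not coprime to $M$, is completely multiplicative.
It is automatic, and it does not vanish at any prime $p\nmid M$. By (B), it agrees with a
Dirichlet character on the integers coprime to some multiple of $M$. Replacing $M$ by a
suitable multiple, we obtain case (i).

\section{Proof of Theorem 4}

The four functions with $\lambda,\alpha\in\{1/2,1\}$ are
\begin{equation*}
\zeta(s),\qquad(1-2^{1-s})\zeta(s),\qquad(2^s-1)\zeta(s),\qquad2^sL(s,\chi_{-4}),
\end{equation*}
and none of them vanishes in $\R s>1$.

In general, write $\alpha=b/r$ in lowest terms. Then $L(\lambda,\alpha,s)=r^sF_a(s)$, where
\begin{equation*}
a(m)=\frac1r\sum_{j=0}^{r-1}e\Big(\frac{(\lambda+j)(m-b)}{r}\Big)
=\begin{cases}e\big(\lambda(m-b)/r\big)&\text{if }m\equiv b\pmod r,\\
0&\text{otherwise.}\end{cases}
\end{equation*}
Suppose that $F_a$ does not have property (DH). The sequence $a$ is a trigonometric
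polynomial with a non-zero coefficient at the frequency $\lambda/r$. By Theorem \ref{thm2},
$\lambda$ is rational, say with denominator $v$. Hence $a$ is periodic, and so it is
automatic and its support is not sparse. By Theorem \ref{thm3}, there is a character $\chi$
modulo some $M$ such that $a(kn)=a(k)\chi(n)$ whenever $(n,M)=1$.

Choose a positive integer $n\equiv-1\pmod{rvM}$. Since $a(bn)=\chi(n)\ne0$, we have
$bn\equiv b\pmod r$. Thus $r\mid2$ and $b=1$, that is, $\alpha\in\{1/2,1\}$. Next,
\begin{equation*}
e(\lambda n)=\frac{a((1+r)n)}{a(n)}=\frac{a(1+r)}{a(1)}=e(\lambda).
\end{equation*}
As $e(\lambda n)=e(-\lambda)$, this shows that $2\lambda$ is an integer, so that
$\lambda\in\{1/2,1\}$.

\end{document}
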